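# Planarity is in DynFO without a promise, under batches of polylogarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Khan and Mukherjee showed that a planar embedding can be maintained by first-order formulas, provided that edges change one at a time and insertions that destroy planarity are rejected. We remove both restrictions. For an arbitrary graph undergoing batches of polylogarithmically many insertions and deletions, we maintain whether it is planar and, whenever it is, a planar embedding with its faces. This batch size is optimal. The main tool is a new result for general undirected graphs: any constant number of internally disjoint paths between all pairs of vertices can be maintained explicitly under such batches.

## 1. Introduction

A problem is in DynFO [14] if its answer and polynomial-size auxiliary data can be updated by first-order formulas after each change of the input. With built-in arithmetic, this is the same as updating by uniform AC⁰ circuits.

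### Previous results

The best known result on planarity is due to Datta, Khan and Mukherjee [2]. They maintain a planar embedding in DynFO under two restrictions.

* **The graph must stay planar.** An insertion that would destroy planarity is detected and rejected. The authors state that they are unable to relax this to a promise-free model, because the usual reduction needs amortization.
* **Edges change one at a time.**

The 2026 theorem that planar graph isomorphism is in DynFO [4] has the same two restrictions.

Few problems are known to admit first-order updates under polylogarithmic batches. They include undirected reachability and spanning forests [6], and minimum spanning forests [3]. For directed reachability the known batch size is $O(\log n/\log\log n)$ [8]. Several further problems can be handled under polylogarithmic batches in depth $O(\log\log n)$ [3]. To my knowledge, no DynFO bound for planarity was known without the promise, or for batches of unbounded size.

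Sequentially, promise-free planarity has amortized update time $O(\log^3 n)$ [12]. That result is incomparable with ours, which gives worst-case constant parallel time with polynomial work.

### New results

**Theorem 1.** For every constant $c$ there is a dynamic program with $\mathrm{FO}(\le,+,\times)$ update formulas that maintains the following for an arbitrary $n$-vertex graph, under batches of at most $\log^c n$ edge insertions and deletions:

1. whether the graph is planar;
2. whenever it is planar, a planar rotation system, its faces, and the cyclic order along each face.

For single-edge changes, no built-in order or arithmetic is needed.

This contains the main theorem of [2]: to reject an insertion, evaluate the update formulas and keep the old state if they report non-planarity. We derive Theorem 1 from the next result. Let $\kappa(s,t)$ be the maximum number of internally vertex-disjoint $s$–$t$ paths.

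**Theorem 2.** For every constant $k$, the following can be maintained for arbitrary undirected graphs, in both settings of Theorem 1:

1. a spanning forest, with the relation "$w$ lies on the forest path from $u$ to $v$";
2. for all $s\ne t$, a family of $\min\{k,\kappa(s,t)\}$ internally disjoint $s$–$t$ paths, each given by the linear order of its vertices.

Part 1 is known [6, 14]. The *number* $\min\{k,\kappa(s,t)\}$ follows from it by trying all small separators. What is new, and what planarity needs, is the paths themselves.

**Proposition 3.** If planarity can be maintained under batches of size $f(n)$ by constant-depth polynomial-size circuits, then $f(n)\le\log^{O(1)}n$. This holds even for non-uniform circuits and arbitrary initialization.

**Corollary 4.** For all constants $k$ and $c$, the properties "has crossing number at most $k$" and "becomes planar after deleting at most $k$ vertices" can be maintained with $\mathrm{FO}(\le,+,\times)$ updates under batches of size $\log^c n$.

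### Approach

We never update an embedding, since the previous graph may not have one. Instead, we define a candidate embedding afresh from the paths of Theorem 2 with $k=3$, and verify it.

Three internally disjoint paths in the plane have opposite cyclic orders at their two ends. We show that nine applications of this rule carry an orientation to every triple of edges at a vertex of a 3-connected component. Since nine is a constant, the candidate is first-order definable (Section 5).

For Theorem 2, we assemble the paths from polylogarithmically many pieces, precomputed for a slightly outdated graph (Section 3). The precomputation runs in the background, by the muddling technique of [7, 6] (Section 4).

## 2. Preliminaries

Graphs are simple and undirected, with a fixed vertex set. The graph and the auxiliary relations are initially empty. After each change, every auxiliary relation is redefined by a formula over the new graph and the old auxiliary relations.

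A *rotation system* is a cyclic order of the edges at each vertex. As in [2], cyclic orders are stored as sets of triples. A rotation system is *planar* if it comes from a plane drawing. A *corner* is the gap between an edge and its successor at a vertex. A face is stored as the cyclic order of its corners, and each connected component has its own faces.

*Definable* means definable in $\mathrm{FO}(\le,+,\times)$, uniformly in any parameters. Objects are named by tuples of fixed length, and definable choices take the lexicographically least candidate. *Few* means at most $\log^{O(1)}n$, where the exponent depends only on the fixed constants. Finitely many small values of $n$ can be handled by brute force.

**Fact A** ([6, Section 4]; see also [3, Section 3]). Every NL-computable query on a definable ordered structure with few elements is definable.

On such a structure we can therefore define components, spanning forests, shortest paths, positions in a list, and the iterates of a function.

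**Fact B** (see [13]). NL is closed under logspace Turing reductions. Every NL-computable query can be evaluated by $O(\log n)$ iterations of an $\mathrm{FO}(\le,+,\times)$ formula.

## 3. Disjoint paths from an outdated table

Let $G_0$ and $G$ be graphs on the same vertex set. A *changed edge* belongs to exactly one of them. A *table* is a fixed finite list of relations computable from $G_0$ in NL. In this section, formulas may use $G$, $G_0$ and a table.

**Proposition 5.** For every $k$ there is a table such that, for every constant $d$, the objects of Theorem 2 are definable for $G$ whenever at most $\log^d n$ edges are changed.

### 3.1 Compact paths

A *library* is a family of paths of $G_0$, indexed by tuples of fixed length, whose vertex orders are stored in the table. We assume that it contains all one-vertex paths and is closed under subpaths and reversal. This costs two more entries in an index.

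A path of $G$ is *compact* over a library if it is given as a list of few disjoint library paths, its *segments*, with consecutive segments joined by an edge of $G$. Each segment is thus a path of both graphs. The vertex order of a compact path is definable. So are its subpaths, and any path obtained by concatenating few compact paths, and these are again compact.

For a library $\mathcal L$, let $\mathcal L^+$ be the following extension. For every union $D$ of at most $k$ paths of $\mathcal L$, compute a spanning forest $F_D$ of $G_0-D$ and add all its paths. This is possible in NL, using breadth-first forests.

The first lemma is the forest repair argument of [6].

**Lemma 6.** For every such $D$, a spanning forest of $G-D$ is definable, and its paths are definable as compact paths over $\mathcal L^+$.

*Proof.* Remove from $F_D$ the edges that are not in $G$, and call the remaining trees *pieces*. A piece containing no end of a changed edge is an entire component of $G-D$.

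There are few other pieces. Join two of them if an edge of $G$ runs between them. By Fact A, take a spanning forest of this small graph, and realize each of its edges by the least suitable edge of $G$. Together with the pieces, these edges form a spanning forest of $G-D$. Each of its paths visits few pieces and follows a path of $F_D$ inside each. ∎

**Lemma 7.** Given few compact paths whose intersection graph is connected, and vertices $u,v$ on them, a compact $u$–$v$ path in their union is definable.

*Proof.* Assume $u\ne v$, and add the one-vertex paths $u$ and $v$ to the family. By Fact A, find a shortest path $u=Q_0,Q_1,\dots,Q_{r+1}=v$ in the intersection graph. Non-consecutive members are disjoint.

For odd $h\le r$, choose a minimal subpath $Q'_h$ of $Q_h$ from $Q_{h-1}$ to $Q_{h+1}$. It meets these two paths only in its ends. For even $h$ with $2\le h\le r$, let $Q'_h$ be the subpath of $Q_h$ from the last vertex of $Q'_{h-1}$ to the first vertex of $Q'_{h+1}$, or to $v$ if $h=r$. Both rounds of choices are made in parallel, and $Q'_1\cdots Q'_r$ is a path. ∎

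### 3.2 Adding one path

Subdivide every edge of $G_0$ and of $G$ once, using one new vertex for each pair of original vertices. For a non-edge, the new vertex is isolated. This doubles the number of changed edges and preserves internally disjoint paths between original vertices. In this subsection $G_0$ and $G$ are the subdivided graphs, and $s\ne t$ are original vertices.

**Lemma 8.** Let $1\le j<k$. For every library $\mathcal L$ there are a library $\mathcal L'\supseteq\mathcal L$ and a table with the following property. Suppose we are given internally disjoint $s$–$t$ paths $P_1,\dots,P_j$ of $G$, compact over $\mathcal L$, and no $j$ vertices other than $s,t$ separate $s$ from $t$. Then $j+1$ internally disjoint $s$–$t$ paths, compact over $\mathcal L'$, are definable.

The proof takes the rest of this subsection.

Order each $P_i$ from $s$ to $t$, and use interval notation for its subpaths. Put $P_i^\circ=P_i-\{s,t\}$, which is nonempty, and $U=\bigcup_iV(P_i)$. Because of the subdivision, every edge of $G$ with both ends in $U$ lies on some $P_i$.

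A *front* is a tuple $x=(x_1,\dots,x_j)$ with $x_i\in P_i^\circ$. Fronts are ordered coordinatewise, and $\vee$ is the coordinatewise maximum. A vertex is *behind* $x$ if it lies on some $P_i[s,x_i)$, and *ahead of* $x$ if it lies on some $P_i(x_i,t]$.

An *ear* is a path with both ends in $U$ whose interior is nonempty and avoids $U$. We use the following observation twice.

> (∗) If $x\le x'$, then every $s$–$t$ path avoiding $\bigcup_iP_i[x_i,x'_i]$ contains an ear from a vertex behind $x$ to a vertex ahead of $x'$.

Indeed, take the first vertex of the path that is ahead of $x'$, and the last vertex of $U$ before it. The latter is behind $x$. They are not consecutive on any $P_i$, so they are not adjacent.

#### Step 1. A token game

We use a form of the augmenting path method in which paths only grow forwards, in the spirit of the proof of Menger's theorem in [1].

Suppose we have a family of pairwise disjoint connected vertex sets of $G-U$, called *connectors*. Each connector has a specified set of *attachments*, which are vertices of $U$ adjacent to it. We choose the family in Step 3. For a connector $K$ not attached to $t$, let $x\vee K$ be the front whose $i$-th coordinate is the last vertex among $x_i$ and the attachments of $K$ on $P_i^\circ$.

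A *configuration* $(x,y)$ consists of a front $x$ and a vertex $y$ behind it. We place tokens on $x_1,\dots,x_j,y$. There are two kinds of moves.

* An *advance* goes to $(x',y)$, where $x'\ge x$. The token on $x_i$ moves along $P_i$ to $x'_i$, for each $i$.
* A *jump* uses a connector $K$ attached to $y$ but not to $t$. It goes to $(x',y')$, where $x'=x\vee K$ and $y'\in P_i[x_i,x'_i)$ for some $i$. The token on $y$ moves along a path through $K$ to $x'_i$. The token on $x_i$ moves along $P_i$ to $y'$. For $l\ne i$, the token on $x_l$ moves along $P_l$ to $x'_l$.

A *run* is a sequence of moves. The *trail* of a token is the walk it makes during the run.

**Claim 1.** The trails of a run are pairwise disjoint paths, and contain no vertex ahead of the final front.

*Proof.* By induction, no visited vertex of $U$ and no attachment of a used connector is ahead of the current front. A move enters only vertices of $U$ that are ahead of the current front, and possibly a connector with an attachment ahead of it. All of these are therefore unused. The paths within one move are disjoint, and the invariant holds for the new front. ∎

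Let $x^0$ be the least front. It suffices to find a run from $(x^0,s)$ to a configuration $(x,y)$ such that some connector $K$ is attached to both $y$ and $t$. No jump can have used $K$. We then move the token on $y$ through $K$ to $t$, move the other tokens along the $P_i$ to $t$, and prepend $s$ to the trails starting in $x^0$. This gives $j+1$ internally disjoint $s$–$t$ paths.

Call a sequence $K_1,\dots,K_r$ of connectors not attached to $t$ *admissible at* $x$ if each $K_h$ has an attachment behind $x\vee K_1\vee\dots\vee K_{h-1}$. It is then also admissible at every larger front.

**Claim 2.** Let $K_1,\dots,K_r$ be admissible at $x$, let $x'=x\vee K_1\vee\dots\vee K_r$, and suppose $x_i<x'_i$. There is a vertex $y$ behind $x$ such that, for *every* $y'\in P_i[x_i,x'_i)$, some run leads from $(x,y)$ to $(x',y')$. This run consists of jumps through a subsequence of $K_1,\dots,K_r$, followed by an advance.

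*Proof.* A *chain* is a sequence $y_0,L_1,y_1,\dots,L_q,y_q$ such that

* $L_1,\dots,L_q$ is a subsequence of $K_1,\dots,K_r$;
* $y_0$ is behind $x$;
* for $1\le a\le q$, the vertex $y_{a-1}$ is an attachment of $L_a$, and $y_a$ is behind $x\vee L_a$ but not behind $x$.

Start at a connector $K_h$ attached to $x'_i$. If it has an attachment behind $x$, call this attachment $y$ and stop. Otherwise, by admissibility, it has an attachment behind $x\vee K_{h'}$ for some $h'<h$, and we continue with $K_{h'}$. Read backwards, this gives a chain from $y$ to every $y'\in P_i[x_i,x'_i)$. The vertex $y$ does not depend on $y'$.

Now fix $y'$ and take a shortest chain from $y$ to $y'$. If $y_a$ were behind $x\vee L_b$ with $b<a$, we could pass directly from $L_b$ to $y_a$ and obtain a shorter chain. So $y_a$ is behind $x\vee L_1\vee\dots\vee L_a$ but not behind $x\vee L_1\vee\dots\vee L_{a-1}$. Hence the chain describes legal jumps. They end at a front that is at most $x'$, and we advance to $x'$. ∎

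#### Step 2. Isolating the changes

Each $P_i^\circ$ is partitioned into few segments. Let $Z$ consist of $s$, $t$, the ends of the changed edges, and the first vertices of all segments. It has few elements.

A *cell* $I=(I_1,\dots,I_j)$ is a choice of one segment on each $P_i^\circ$. There are few cells. Put $D_I=\bigcup_iV(I_i)$. A component of $G-D_I$ or of $G_0-D_I$ is *dirty* if it meets $Z$, and *clean* otherwise.

A clean component has the same incident edges in $G$ and $G_0$, so it is a component of both $G-D_I$ and $G_0-D_I$. It avoids $U$, because every segment outside $I$ is connected in both graphs and meets $Z$. Its neighbours lie in $D_I$. Thus **every clean component is a component of $G-U$**. The clean components of all cells will be connectors, with all their neighbours as attachments.

The following vertices are *marked*:

* the first vertex of each segment;
* for each cell $I$, each $\Gamma\in\{G_0,G\}$, each dirty component $K$ of $\Gamma-D_I$ and each $i$, the last vertex of $I_i$ adjacent to $K$ in $\Gamma$, if there is one.

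There are few marked vertices, and they are definable by Lemma 6.

Cut each $P_i^\circ$ just before every marked vertex. Each resulting interval lies in one segment, and its first vertex is its only marked vertex. A *box* $J=(J_1,\dots,J_j)$ is a choice of one such interval on each path. There are few boxes. Every front lies in a unique box, and every box lies in a unique cell. Write $\mathrm{lo}(J)$ and $\mathrm{hi}(J)$ for the least and greatest fronts in $J$.

Let $J$ be a box in the cell $I$. A component of $G_0-D_I$ is *quiet for $J$* if, in $G_0$, it has a neighbour ahead of $\mathrm{lo}(J)$ but none ahead of $\mathrm{hi}(J)$. For some $i$, its last neighbour on $I_i$ is then unmarked. Hence **every quiet component is clean**. On the other hand, being quiet depends only on $G_0$ and the $2j$ library paths $I_i,J_i$. This lets us precompute with quiet components without knowing the changes.

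Starting from $x=\mathrm{lo}(J)$, repeat the following as long as possible: take the least quiet component $K$ that has a neighbour behind $x$ and a neighbour ahead of $x$, and replace $x$ by $x\vee K$. Let $\sigma(J)$ be the sequence of components taken, and $z(J)$ the final front. Then $\sigma(J)$ is admissible at $\mathrm{lo}(J)$, and $z(J)$ lies in $J$.

This process runs in logarithmic space with an NL oracle. We store its result in the table for all tuples of disjoint paths $I_1,\dots,I_j\in\mathcal L$ and all subpaths $J_i\subseteq I_i$.

**Claim 3.** For each box $J$, one can define an ear $E(J)$, compact over $\mathcal L^+$, from a vertex $p(J)$ behind $z(J)$ to a vertex ahead of $\mathrm{hi}(J)$.

*Proof.* Write $z=z(J)$, and put $D=\bigcup_iP_i[z_i,\mathrm{hi}(J)_i]\subseteq D_I$. This is a union of $j$ paths of $\mathcal L$. By Lemma 6 and (∗), it suffices to show that $s$ and $t$ are connected in $G-D$. For this, we need only a walk avoiding $D$ from a vertex behind $z$ to a vertex ahead of $\mathrm{hi}(J)$.

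By hypothesis, some $s$–$t$ path avoids $z_1,\dots,z_j$. By (∗), there is an ear from a vertex $p$ behind $z$ to a vertex $q$ ahead of $z$. If $q$ is ahead of $\mathrm{hi}(J)$, we are done. Otherwise $q$ is an unmarked vertex of some $J_i$. Let $K$ be the component of $G-D_I$ containing the interior of the ear. Then $q$ is adjacent to $K$, and $p$ lies in $K$ or is adjacent to it.

If $K$ is dirty, its last neighbour on $I_i$ is marked and does not precede $q$. That neighbour is therefore ahead of $\mathrm{hi}(J)$.

If $K$ is clean, it is a component of $G_0-D_I$ with neighbours $p$ and $q$. Since the process stopped at $z$, it is not quiet. As $q$ is ahead of $\mathrm{lo}(J)$, the component must have a neighbour ahead of $\mathrm{hi}(J)$.

In both cases we walk from $p$ through $K$ to that neighbour. ∎

#### Step 3. The connectors

Clean components are components of $G-U$. So the interior of an ear $E(J)$ either lies in one clean component or avoids all of them.

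Consider the few ears of the second kind, and the intersection graph of their interiors. For each component of this graph, the union of its interiors is a new connector, whose attachments are the ends of the corresponding ears. These sets and the clean components form our family of connectors. They are pairwise disjoint, connected and definable.

A path through a connector between two given attachments is definable as a compact path over $\mathcal L^+$. For clean components this follows from Lemma 6, and for the new connectors from Lemma 7.

Let $K(J)$ be the connector containing the interior of $E(J)$. Both ends of $E(J)$ are attachments of $K(J)$.

#### Step 4. Runs that can be looked up

A run starting at a front in the box $J$ is *cheap* if it consists of any number of jumps through components quiet for $J$, then at most one jump through $K(J)$, and then an advance.

The quiet jumps connect configurations $(x,y)$ with $x$ in $J$ and $y\in D_I$. They form a directed graph of polynomial size that depends only on $G_0$ and the paths $I_i,J_i$. For all tuples of paths as in Step 2, store its reachability relation in the table. For each reachable pair, also compute one sequence of jumps, routing through components along $F_{D_I}$. Its $j+1$ trails are paths, by the argument of Claim 1. Add all these trails to $\mathcal L^+$, and call the resulting library $\mathcal L'$. These computations are in NL by Fact B.

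For an actual box, the stored trails use only edges of segments and edges incident with clean components. So they are paths of $G$.

It follows that the existence of a cheap run between two given configurations is definable: quantify over the two intermediate configurations and consult the table. If such a run exists, we can define one, with trails compact over $\mathcal L'$.

#### Step 5. Assembling the run

We first define fronts $x^0\le x^1\le\dots\le x^m$. Given $x^{\tau-1}$, let $J^\tau$ be its box.

* If $K(J^\tau)$ is not attached to $t$, put $x^\tau=x^{\tau-1}\vee z(J^\tau)\vee K(J^\tau)$ and continue.
* Otherwise, put $x^\tau=x^{\tau-1}\vee z(J^\tau)$ and stop, with $m=\tau$.

In the first case the front leaves its box, by Claim 3. Since fronts only increase, no box repeats, and the process stops after few steps. Every coordinate that occurs is a coordinate of $x^0$, of some $z(J)$, or of some $z(J)\vee K(J)$. We are thus iterating a definable function on a definable set of few fronts. By Fact A, the sequence is definable.

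The front $x^\tau$ arises from $x^{\tau-1}$ by joining the connectors of an admissible sequence: $\sigma(J^\tau)$, followed by $K(J^\tau)$ if $\tau<m$. Suppose $x_i^{\tau-1}<x_i^\tau$. By Claim 2, there is a vertex $y$ behind $x^{\tau-1}$ such that, for every $y'\in P_i[x_i^{\tau-1},x_i^\tau)$, a cheap run leads from $(x^{\tau-1},y)$ to $(x^\tau,y')$. Let $y(\tau,i)$ be the least such vertex. It is definable by Step 4.

Now work backwards. Put $y^m=p(J^m)$, which is behind $x^m$. Given $y^\tau$ behind $x^\tau$, put

$$
y^{\tau-1}=\begin{cases}y^\tau&\text{if $y^\tau$ is behind $x^{\tau-1}$,}\\ y(\tau,i)&\text{if } y^\tau\in P_i[x_i^{\tau-1},x_i^\tau).\end{cases}
$$

All values lie among the few vertices $p(J^m)$ and $y(\tau,i)$, so this sequence is also definable by Fact A. Since $y^0$ is behind $x^0$, we have $y^0=s$.

For each $\tau$ there is a cheap run from $(x^{\tau-1},y^{\tau-1})$ to $(x^\tau,y^\tau)$. In the first case above it is a single advance. Choose these runs in parallel and concatenate them. Matching up the ends of their trails is another application of Fact A.

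We obtain a run from $(x^0,s)$ to $(x^m,p(J^m))$ with definable compact trails. The connector $K(J^m)$ is attached to both $p(J^m)$ and $t$. As observed after Claim 1, this gives the required $j+1$ paths. Lemma 8 is proved. ∎

*Proof of Proposition 5.* The spanning forest is given by Lemma 6 for the unsubdivided graphs, with $D=\emptyset$.

For the paths, subdivide and start with the library of one-vertex paths. Lemma 6 gives a compact $s$–$t$ path if one exists. Then apply Lemma 8 at most $k-1$ times. Its hypothesis on separators is testable by Lemma 6. If the hypothesis fails when we have $j$ paths, then $\kappa(s,t)=j$ and we stop. The number of rounds is constant, so all libraries have polynomial size and all paths remain compact. ∎

## 4. Proof of Theorem 2

**Batches.** By Fact B, the table of Proposition 5 can be computed in $\ell=O(\log n)$ first-order steps. Divide time into *epochs* of $\ell$ batches. At the start of an epoch, store a copy of the current graph. With each batch, perform one step of the computation of its table. Use this copy and its finished table throughout the next epoch.

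The copy in use differs from the current graph in at most $2\ell\log^c n$ edges. So Proposition 5 defines the required objects after every batch.

During the first epoch no table is available, but the graph has few edges. A spanning forest is computable in NL, and so are the paths, by at most $k$ searches for an augmenting path. We apply Fact A to the non-isolated vertices.

**Single changes without built-in relations.** We follow the method of [5, 7]. A vertex is *active* once it has occurred in a change. The order of activation, with the corresponding addition and multiplication on the active vertices, can be maintained from empty auxiliary relations [10].

An epoch that starts with $a$ active vertices uses a universe of size $2a$, coded by pairs of active vertices. The additional elements stand for the next $a$ vertices to be activated. The epoch lasts $O(\log a)$ changes, and its table is needed until the end of the next epoch. By then only $O(\log a)$ edges have changed and $O(\log a)$ further vertices have been activated. So if $a$ exceeds a suitable constant $a_0$, the universe is large enough, and Proposition 5 applies in it.

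Start the first epoch when more than $a_0$ vertices are active. Until it ends, the number of active vertices is bounded by a constant, and fixed formulas suffice. ∎

## 5. Proof of Theorem 1

A *tripod at $v$* is a set of three edges at $v$ that lie in one block. An *orientation* of it is one of its two cyclic orders. A *theta* between a tripod $\alpha$ at $v$ and a tripod $\beta$ at $w\ne v$ consists of three internally disjoint $v$–$w$ paths whose first edges form $\alpha$ and whose last edges form $\beta$. A theta lies in one block.

Run the program of Theorem 2, with $k=3$, on $G$. In parallel, run it on every graph obtained by choosing two vertices and deleting all edges at each of them, except for at most three specified ones. These graphs are indexed by tuples of fixed length, and none changes more than $G$ does. This provides:

* a spanning forest of $G$ with its paths;
* connectivity in $G-\{u,v\}$, for all $u,v$;
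* one theta between any two tripods that are joined by a theta.

Everything below is first-order definable from these data and an order on the non-isolated vertices. In particular, blocks are definable. Two edges lie in the same block exactly when, for every vertex $z$, an end of one is connected to an end of the other in $G-z$.

### 5.1 The candidate rotation system

The *theta graph* has the tripods as vertices, with two tripods adjacent if a theta joins them. If the paths of the maintained theta begin with $e_1,e_2,e_3$ and end with $f_1,f_2,f_3$ respectively, we *match* the orientations $(e_1,e_2,e_3)$ and $(f_3,f_2,f_1)$. We also match their reverses. Three internally disjoint paths in the plane have opposite cyclic orders at their ends. Therefore:

> (†) A planar rotation system agrees with both of two matched orientations, or with neither.

Let $u\ne v$ be vertices of a block $B$. Two edges of $B$ are in the same *$\{u,v\}$-class* if they are equal or each has an end in the same component of $B-\{u,v\}$. This is definable, because a path of $G$ between two vertices of $B$ stays in $B$. Order the classes by their least edges.

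A tripod at $v$ is *parallel* if its edges lie in three different $\{u,v\}$-classes for some $u$. We will see that $u$ is then unique. All other tripods are *rigid*. We select orientations by two rules.

**Parallel rule.** Orient a parallel tripod by increasing order of its classes if $v<u$, and by decreasing order if $v>u$.

**Rigid rule.** For a rigid tripod $\alpha$, let $\rho(\alpha)$ be the least tripod at distance at most 9 from $\alpha$ in the theta graph. Orient $\rho(\alpha)$ by increasing order of its edges. Select each orientation of $\alpha$ that can be reached from this one by at most 9 matchings.

**Lemma 9.** If a block $B$ is planar, the selected orientations are exactly the cyclically ordered triples of a planar rotation system of $B$.

### 5.2 Proof of Lemma 9

We may assume that $B$ is 2-connected. We use its decomposition into triconnected components, the SPQR tree [9, 15]. The program does not compute this tree.

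Each node $\mu$ of the tree has a *skeleton*, whose vertices are vertices of $B$. The skeleton is a cycle, a simple 3-connected graph, or a *bond*, which has two vertices and at least three parallel edges. We use the following standard properties.

1. Each edge $\varepsilon=uv$ of a skeleton represents a subgraph $B_\varepsilon$. For a fixed skeleton, these subgraphs partition $E(B)$ and meet only in skeleton vertices. The skeleton vertices in $B_\varepsilon$ are $u$ and $v$. Every edge of $B_\varepsilon$ at $u$ begins a $u$–$v$ path in $B_\varepsilon$.
2. For any three edges of $B$, there is exactly one node at which they lie in three different subgraphs $B_\varepsilon$. It is their median in the tree.
3. For a bond on $\{u,v\}$, the edge sets of the $B_\varepsilon$ are the $\{u,v\}$-classes. Every pair with at least three classes is the vertex set of a bond.
4. If $B$ is planar, so are its skeletons. Any choice of planar rotation systems for the skeletons combines to a planar rotation system of $B$. In it, at each skeleton vertex, the edges of each $B_\varepsilon$ are consecutive, and these groups appear in the skeleton's order.

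A tripod at $v$ *belongs to* the node given by property 2. By property 1, $v$ has degree at least three in that skeleton, so the skeleton is not a cycle. By property 3, the tripod is parallel exactly when the skeleton is a bond, and then $u$ is the other vertex of the bond.

**Claim 4.** Tripods joined by a theta belong to the same node.

*Proof.* Let $\alpha$ at $v$ belong to $\mu$, and let a theta join it to $\beta$ at $w$.

Suppose $w$ is not a vertex of the skeleton of $\mu$. Then it lies in a single $B_\varepsilon$. If $v$ is not an end of $\varepsilon$, each of the three paths passes through one of the two ends of $\varepsilon$. If $v$ is an end, at least two of the paths start outside $B_\varepsilon$ and pass through the other end. Both cases contradict disjointness. So $w$ is a skeleton vertex.

Suppose two paths have their last edges in the same $B_\varepsilon$, with $\varepsilon=ww'$. Followed backwards, both stay in $B_\varepsilon$ until they reach $w'$. Disjointness forces $w'=v$. Then both paths start in $B_\varepsilon$, which is impossible because $\alpha$ belongs to $\mu$. Hence $\beta$ belongs to $\mu$. ∎

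**Claim 5.** If $\mu$ has a 3-connected planar skeleton $R$, any two tripods belonging to $\mu$ have distance at most 9 in the theta graph.

*Proof.* First consider tripods at the same vertex $v$ that share an edge $e$, say with $e$ in $B_{vb}$.

The graph $R-v$ is 2-connected. In a plane drawing of $R$, the face of $R-v$ containing $v$ is therefore bounded by a cycle, and this cycle contains all neighbours of $v$. Replace each of its edges $\varepsilon$ by a path in $B_\varepsilon$, obtaining a cycle $C$ of $B$. Fix a $v$–$b$ path $Q$ in $B_{vb}$ starting with $e$. Let $\gamma$ be the tripod at $b$ formed by the last edge of $Q$ and the two edges of $C$ at $b$.

Let $\{e,f,g\}$ be any tripod at $v$ belonging to $\mu$, with $f$ in $B_{va}$ and $g$ in $B_{va'}$. The vertices $a,a',b$ are distinct. Extend $f$ to a path to $a$ in $B_{va}$, and continue along $C$ to $b$, avoiding $a'$. Extend $g$ to a path to $a'$ in $B_{va'}$, and continue along $C$ to $b$, avoiding $a$. Together with $Q$, these paths form a theta between $\{e,f,g\}$ and $\gamma$. So two tripods of $\mu$ at $v$ that share an edge have distance at most 2.

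Next let $\alpha,\beta$ be arbitrary tripods of $\mu$ at $v$. Take $e\in\alpha$, and two edges of $\beta$ outside the subgraph $B_\varepsilon$ containing $e$. These three edges form a tripod of $\mu$ that shares an edge with both $\alpha$ and $\beta$. So their distance is at most 4.

Finally, let the tripods be at different vertices $v$ and $w$. By Menger's theorem, $R$ has three internally disjoint $v$–$w$ paths. Replacing their edges by paths of $B$ gives a theta between some tripod of $\mu$ at $v$ and some tripod of $\mu$ at $w$. The distance is at most $4+1+4=9$. ∎

We now embed the skeletons. In a bond, put the classes in increasing order at the smaller vertex and in decreasing order at the larger one. This is planar. For a 3-connected skeleton, choose a planar rotation system that gives the least tripod of the node its increasing orientation, reflecting if necessary. By property 4, these choices combine to a planar rotation system $\pi$ of $B$.

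The parallel rule agrees with $\pi$ by construction. For a rigid tripod $\alpha$, Claims 4 and 5 show that $\rho(\alpha)$ is the least tripod of the node of $\alpha$. So its increasing orientation agrees with $\pi$. The rigid rule selects at least one orientation of $\alpha$, and by (†) it selects only the one that agrees with $\pi$. This proves Lemma 9. ∎

### 5.3 Joining the blocks

At a vertex $v$, cut the cyclic order of each block just before its least edge at $v$. Concatenate the resulting lists in the order of these least edges. This defines the candidate for all of $G$.

If $G$ is planar, the candidate is a planar rotation system. To see this, add the blocks of a component one at a time, each meeting the earlier ones in one vertex. At that vertex the edges of the new block are consecutive. So the block is inserted into a single corner, which preserves planarity.

If $G$ is not planar, the same formulas still define some relation. It remains to test that relation.

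### 5.4 Verification and faces

First check that the candidate is a cyclic order at every vertex. This is a first-order condition.

Next use the classical description of an embedding by a spanning tree. In each component, thicken the spanning tree to a disc according to the rotation system. The boundary of the disc passes every corner, and every end of a non-tree edge, exactly once. Call these the *items*. Each non-tree edge is an untwisted band attached to the disc. The rotation system is planar if and only if no two bands have alternating ends on the boundary.

The boundary order is a depth-first order, and is definable as follows. Root the tree at its least vertex. At each vertex, order the edges and corners linearly by cutting the rotation at the parent edge, or at the least edge for the root. To compare two items, let $w$ be the lowest common ancestor of their vertices. Replace each item that is not at $w$ by the tree edge leading from $w$ towards it, and compare the results at $w$.

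So the test is first-order. If $G$ is planar, the candidate passes. If the candidate passes, it is a planar rotation system, and $G$ is planar.

In the planar case, the non-tree edges of a component are disjoint chords of the complementary disc on the sphere, and the faces are the regions between them. Two corners lie on the same face exactly when no chord separates them in the boundary order. Their order along the face is the boundary order. Both relations are definable, which completes the proof of Theorem 1. ∎

## 6. Optimality and consequences

*Proof of Proposition 3.* We adapt the argument for reachability in [6, Section 3]. Given $m\ge3$ bits $b_i$, indexed modulo $m$, take vertices $u_i,v_i$ and edges $u_iv_i$. If $b_i=0$, add $u_iu_{i+1}$ and $v_iv_{i+1}$. If $b_i=1$, add $u_iv_{i+1}$ and $v_iu_{i+1}$.

If the number of ones is even, the graph is a prism, which is planar. Otherwise it is a Möbius ladder, which is not.

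For $m=\lfloor\min\{f(n)/3,\,n/2\}\rfloor$, this graph can be inserted in one batch. Hard-wiring the initial auxiliary data gives a constant-depth circuit of size $n^{O(1)}$ for the parity of $m$ bits. Circuits of depth $h$ for parity have size $2^{\Omega(m^{1/(h-1)})}$ [11]. So $m$, and hence $f(n)$, is polylogarithmic. ∎

*Proof of Corollary 4.* For vertex deletion, run Theorem 1 in parallel on $G-X$ for all sets $X$ of at most $k$ vertices.

A graph has crossing number at most $k$ exactly when it can be made planar by choosing at most $2k$ edges, subdividing each $k$ times, and identifying at most $k$ disjoint pairs of the new vertices. Loops and parallel edges may be discarded. Each such modification replaces at most $2k$ specified vertex pairs by one of finitely many gadgets.

Run Theorem 1 for every choice of pairs and gadget, inserting the gadget with the first batch. Accept if, for some choice, all specified pairs are currently edges and the modified graph is planar. ∎
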